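\documentclass[conference]{IEEEtran}
\usepackage{cite}
\usepackage{amsmath,amssymb,amsfonts}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\Vs}{V_{\rm s}}
\newcommand{\Vr}{V_{\rm r}}
\newcommand{\Vm}{V_{\rm m}}
\newcommand{\Gon}{G_{\rm on}}
\newcommand{\Goff}{G_{\rm off}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{Universal forecasting and permanent transfer learning in neuro-memristive nanowire networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Nanowire networks (NWNs) are passive, self-assembled circuits whose memristive junctions allow them to process time series. Simulations have shown that they forecast the Mackey--Glass (MG) signal with moderate accuracy, and that priming with another MG signal helps. Here, we determine how far both effects can be taken in the standard threshold junction model. First we prove that NWNs with identical junctions, one source and one drain are universal. If the input repeatedly swings by a factor larger than the ratio of the set and reset voltages, the voltage between two wires can approximate any fading memory filter, uniformly in time. No clock, internal amplifier or virtual node is needed, and suitable wires occur almost surely in a long enough random network. In particular, MG accuracy can approach 100\% at every delay and horizon. For nonpolar junctions the ratio is sharp: at or below it, no network beats a memoryless linear fit in the long run, however it is primed. We then show that priming can permanently switch the output between arbitrarily prescribed filters, which raises MG accuracy from a memoryless level to nearly 100\%. These are existence theorems, and the network size, input gain and playback time that they require depend on the accuracy.
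\end{abstract}

\section{Introduction}

Neuromorphic hardware aims to let device physics carry out a computation directly \cite{Mead}. Self-assembled nanowire networks (NWNs) take this aim a long way. Their wiring is random, their only circuit elements are memristive cross-point junctions, and in reservoir computing only a linear readout is trained \cite{Hochstetter,Milano,Perspective}.

Forecasting the Mackey--Glass (MG) signal \cite{MG} is a standard test of these networks. Zhu \emph{et al.} \cite{Zhu} simulated a 100-wire NWN and obtained 75\% accuracy at delay $\tau=20$, with accuracy falling as $\tau$ grew. Their main finding was a form of transfer learning: prior exposure to one MG signal improved the forecast of another, most of all when the first had the longer delay. Baccetti \emph{et al.} \cite{Baccetti} related the benefit of priming and bias to a conductance transition. Virtual nodes with teacher updates give about 98\% \cite{Fu}. Most recently, Rajesh \emph{et al.} \cite{Rajesh} reported closed-loop accuracies near 90\% with virtual nodes and 76--82\% without, and suggested that larger networks might close this gap. These figures come from different protocols and normalizations. All are numerical, so they leave open what NWNs can achieve in principle.

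Universal approximation of fading memory filters is known for Volterra series \cite{BoydChua}, networks with dynamic synapses \cite{MaassSontag} and echo state networks \cite{GO}. These models contain directed, active elements, which NWNs lack. For circuits, Sheldon \emph{et al.} \cite{Sheldon} analysed the capacity of memristive and hybrid reservoirs. Scellier and Mishra \cite{Scellier} proved that resistor--diode networks with controlled voltage sources approximate all continuous \emph{static} functions. Van Waarde \emph{et al.} \cite{Waarde} showed that monotone one-port resistors alone approximate exactly the continuous, monotone, shift-equivariant ones. We know of no corresponding result for the temporal processing of an NWN.

Here, we show that NWNs are universal filters when the dynamic range of the input exceeds the ratio of the two switching thresholds (Theorems~\ref{t:uniform} and~\ref{t:ergodic}). For nonpolar junctions this condition is also necessary (Theorem~\ref{t:freeze}). We then show that the gain from priming can be permanent, and can take the forecast error arbitrarily close to zero (Theorem~\ref{t:transfer} and Corollary~\ref{c:transfer}). All results are analytical.

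\section{Methods}

\subsection{Modelling self-assembly and memristive junctions}

A network is a finite graph whose nodes are equipotential wires and whose edges are junctions. The source node is held at $Au(t)$, where $u$ is the input and $A>0$ is a gain, and the drain is grounded. Kirchhoff's laws fix the other potentials. Wires not connected to either electrode are ignored.

For self-assembly, we take the electrodes to be two parallel lines in the interior of a band of fixed width. Wire centres form a uniform Poisson process in the band. As in \cite{Zhu}, orientations are uniform, lengths are gamma distributed, and each crossing is a junction. A \emph{random strip} of length $Z$ consists of the wires centred between heights $0$ and $Z$. A \emph{cluster} is a connected component left when the electrodes are removed. Clusters are connected in parallel, so they evolve independently of each other.

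All junctions are identical. A junction with filament state $\lambda$ has conductance
\begin{equation}
G=\Goff+(\Gon-\Goff)\,g(|\lambda|),\quad 0<\Goff<\Gon ,
\end{equation}
where $g$ is any nondecreasing Lipschitz function with $g(0)=0$ and $g(1)=1$. This allows for tunnelling and for a plateau above a critical filament length. With set and reset voltages $\Vs>\Vr>0$ and decay parameter $\beta>0$, the standard equation of state \cite{Hochstetter,Rajesh} is
\begin{equation}
\dot\lambda=S\big[(|V|-\Vs)_+\sgn V-\beta(\Vr-|V|)_+\sgn\lambda\big],
\label{e:signed}
\end{equation}
with $\lambda$ confined to $[-1,1]$. We also treat the \emph{nonpolar} rule
\begin{equation}
\dot\lambda=S\big[(|V|-\Vs)_+-\beta(\Vr-|V|)_+\big],
\label{e:nonpolar}
\end{equation}
with $\lambda$ confined to $[0,1]$. The two rules give the same $|\lambda|$ unless the junction is \emph{reverse-biased}, meaning $|V|>\Vs$ and $\lambda V<0$. Both network equations are one-sided Lipschitz, so forward solutions are unique. Results hold for both rules unless stated otherwise.

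Time is measured in units of the signal, so $S$ is increased by playing the signal more slowly. We treat $A$ and $S$ as hyperparameters and keep all material parameters fixed. We write
\begin{equation}
\rho=\Vs/\Vr>1 .
\end{equation}
Unless stated otherwise, a network starts at $t=0$ in the \emph{pristine} state, in which every $\lambda$ is zero.

\subsection{Mackey--Glass time series prediction}

An \emph{input} is an $L$-Lipschitz function with values in $[a,b]$, where $0<a<b$. Given levels $a\le a'<b'\le b$ with
\begin{equation}
b'>\rho a',
\end{equation}
an input \emph{swings} on an interval if it takes there both a value $\le a'$ and a value $\ge b'$. It is \emph{$T$-swinging} on an interval if it swings on every subinterval of length $T$.

A \emph{filter} $F$ with memory $H$ is a continuous function, in the supremum norm, of the last $H$ time units of input. Its value at time $t$ is written $F(t)$. Every fading memory operator in the sense of \cite{BoydChua} is a uniform limit of such filters, obtained by replacing the remote past by a constant. A \emph{readout} is a constant plus a fixed linear combination of node potentials. Accuracy is $1$ minus the normalized root-mean-square (RMS) error. We bound the error itself, so the choice of normalization is immaterial.

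The MG equation is
\begin{equation}
\dot x(t)=\gamma\big[P(x(t-\tau))-x(t)\big],\quad P(x)=\frac{2x}{1+x^{10}},
\label{e:MG}
\end{equation}
with $\gamma=0.1$. Its bounded positive solutions on the real line are Lipschitz and satisfy
\begin{equation}
x(t)=\gamma\int_0^\infty e^{-\gamma s}P(x(t-\tau-s))\,ds .
\label{e:MGint}
\end{equation}
For any horizon $\delta t$, the method of steps shows that $x(t+\delta t)$ is a continuous function of $x$ on $[t-\tau,t]$. As in \cite{Zhu}, the task is to output this value at time $t$.

\subsection{Transfer learning}

A \emph{signal class} is a set of $T$-swinging inputs on the real line that is shift invariant and compact under locally uniform convergence. We consider a target class $\mathcal K_0$ and source classes $\mathcal K_1,\dots,\mathcal K_M$.

In an \emph{unprimed} run, the pristine network receives a signal from $\mathcal K_0$. In a run \emph{primed by $\mathcal K_i$ for a time $t_1$}, it receives a $T$-swinging input that agrees with a signal from $\mathcal K_i$ on $[0,t_1]$ and with one from $\mathcal K_0$ on $[t_1+T,\infty)$. Both signals enter through the same electrode.

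\section{Results}

\subsection{Adaptive dynamics}

We first show that an input of small dynamic range cannot sustain adaptation. The Lyapunov function below is a voltage-driven analogue of the one for Physarum dynamics \cite{KKM}; see \cite{Caravelli} for other memristive circuits. The dead zone between $\Vr$ and $\Vs$ allows it to work under a time-varying drive.

\begin{theorem}\label{t:freeze}
Let $b/a\le\rho$. Consider any network, any $A$ and $S$, and any initial state. Assume rule~\eqref{e:nonpolar}, or rule~\eqref{e:signed} with no reverse bias after some time. Then $\sum_e\int_0^\infty\dot G_e^2\,dt<\infty$.

If the input $u$ is nonconstant, and is jointly stationary and ergodic with a square-integrable target $z$, then almost surely every readout $y$ obeys
\begin{equation}
\liminf_{t\to\infty}\frac1t\int_0^t(y-z)^2\ \ge\ \min_{w_0,w_1}\mathbb E(z-w_0-w_1u)^2 .
\label{e:linear}
\end{equation}
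\end{theorem}

\begin{IEEEproof}
We may assume \eqref{e:nonpolar}. Let $C(G)$ be the source--drain conductance, and let $s_e\ge0$ be the drop across junction $e$ per unit applied voltage. By Dirichlet's principle, $\partial C/\partial G_e=s_e^2$. Put $\theta=\Vs/(Ab)$, so that $\Vr\le Aa\theta$.

A growing filament has $0<\dot\lambda_e\le SAb(s_e-\theta)$. A decaying one has $0<-\dot\lambda_e\le S\beta Aa(\theta-s_e)$. Thus $\dot G_e$ is zero or has the sign of $s_e-\theta$, and $|\dot G_e|\le c|s_e-\theta|$ for a constant $c$. Therefore
\begin{equation*}
\frac{d}{dt}\Big(C-\theta^2\sum_eG_e\Big)=\sum_e(s_e^2-\theta^2)\dot G_e\ge\frac{\theta}{c}\sum_e\dot G_e^2 .
\end{equation*}
The bracket is bounded, which proves the first claim.

A readout has the form $y=w_0+h(t)u(t)$, where $h$ is a smooth function of the conductances. So $\dot h\in L^2$, and for fixed $D$ the oscillation of $h$ on $[t,t+D]$ tends to zero. Let $m_D(t)$ be the least mean-square error of an affine fit of $z$ by $u$ on that interval. The RMS error of $y$ there is at least $\sqrt{m_D(t)}-o(1)$. Averaging over $t$, the ergodic theorem bounds the left side of \eqref{e:linear} below by $\mathbb E\,m_D(0)$, for all integers $D\geq1$. As $D\to\infty$, $m_D(0)$ tends almost surely to the right side, and Fatou's lemma completes the proof.
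\end{IEEEproof}

Priming only changes the initial state, so it cannot lift this bound. Under \eqref{e:signed}, the hypothesis holds for example in pristine series--parallel networks, where junction voltages never change sign.

To find what larger swings allow, we introduce an idealization. A \emph{circuit} is a list of $m$ finite groups of junctions, in which every junction of group $i$ is held at the voltage
\begin{equation}
V_i=\alpha_{i0}u+\sum_{1\le j<i}\alpha_{ij}\,g_jV_j .
\label{e:circuit}
\end{equation}
Here $g_j$ is the mean of $g$ over group $j$, and the output is $V_{m+1}$. The coefficients may have any size and sign, and there is no back-action. Even so, a passive NWN can imitate a circuit. We suppress back-action by separating conductance scales, as is done for resistive networks in \cite{Scellier}. The gain comes from ladders of junctions.

\begin{lemma}\label{l:real}
Given coefficients $\alpha_{ij}$ and $\eta>0$, there are a gain $A$, a network, $m$ disjoint groups of its junctions and two nodes with potentials $v^\pm$, such that the following holds for every input and at all times. With \eqref{e:circuit} evaluated at the actual states of the groups, each junction of group $i$ has voltage within $\eta$ of $V_i$, and
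\begin{equation}
|v^+-v^--V_{m+1}|\le\eta,\qquad v^++v^-=Au .
\label{e:out}
\end{equation}
\end{lemma}

\begin{IEEEproof}
\emph{Resistors.} All potentials lie in $[0,Ab]$. A pristine path of $k>\max(1,Ab/\Vs)$ junctions therefore stays pristine, and $k$ such paths in parallel form a linear conductance $\Goff$. So once $A$ is fixed, every integer multiple of $\Goff$ is available as a resistor.

The \emph{main nodes} are the source $Y_0^+$, the drain $Y_0^-$, nodes $X_i^\pm$ for $1\le i\le m+1$, and nodes $Y_i^\pm$ for $1\le i\le m$. Let $U_i$ be the voltage from $X_i^+$ to $X_i^-$, and $W_i$ that from $Y_i^+$ to $Y_i^-$. Thus $W_0=Au$. We describe two kinds of layer, at first ignoring the load on their outputs.

\emph{Mixers.} Given $\kappa_{ij}$ with $\sum_{0\le j<i}|\kappa_{ij}|<1$, choose $p_j,p_j'>0$ with $p_j-p_j'=\kappa_{ij}$ and $\sum_j(p_j+p_j')=1$. Join $X_i^\pm$ to $Y_j^\pm$ with relative conductance $p_j$, and to $Y_j^\mp$ with relative conductance $p_j'$. Then $U_i=\sum_j\kappa_{ij}W_j$.

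\emph{Bridges.} A cell is one junction in parallel with a resistor of conductance $\Lambda-\Goff$. It has conductance $\Lambda(1+\xi g)$, where $\xi=(\Gon-\Goff)/\Lambda$. A ladder is $K_i\ge2$ cells in series. Join $X_i^+$ to $Y_i^+$, and $Y_i^-$ to $X_i^-$, by two equal bundles of parallel ladders. Their cell junctions form group $i$. Join $X_i^\pm$ to $Y_i^\mp$ by resistors matching a pristine bundle.

Relative to these resistors, the bundles have conductances $C^\pm=1+\xi g^\pm+O(\xi^2)$, where $g^\pm$ are the bundle means of $g$. Put $\tilde V_i=U_i/(2K_i)$. Each cell has voltage $\tilde V_i(1+O(\xi))$, and
\begin{align*}
W_i&=U_i\Big(1-\frac1{1+C^+}-\frac1{1+C^-}\Big)\\
&=K_i\xi\,\big(g_i+O(\xi)\big)\tilde V_i .
\end{align*}
All implied constants here are absolute.

\emph{Coefficients.} With the convention $K_{m+1}=1/2$, set
\begin{equation*}
\kappa_{i0}=\frac{2K_i\alpha_{i0}}{A},\qquad \kappa_{ij}=\frac{2K_i\alpha_{ij}}{K_j\xi}.
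\end{equation*}
Then $\tilde V_i$ obeys \eqref{e:circuit} with $g_j+O(\xi)$ in place of $g_j$. Hence $\tilde V_i=V_i+O(\xi)$, with a constant depending only on $b$ and the $\alpha_{ij}$. Fix $\xi$ so that the voltage errors in the cells and the output are below $\eta/2$. Then choose $K_m,\dots,K_1$ and $A$, in that order, so large that all $|\kappa_{ij}|<1/(m+2)$.

\emph{Loading.} Order the layers as mixer $1$, bridge $1$, \dots, mixer $m+1$. Give them conductance scales $\Omega^{2m+1},\dots,\Omega$, rounding to whole numbers of resistors and ladders. Also add one stray junction between each pair of main nodes other than the two electrodes.

Divide the current law at an output node of a layer by the scale of that layer. Later layers, rounding and stray junctions contribute $O(1/\Omega)$, whatever their states. By induction over the layers, the unloaded formulas hold up to $O(1/\Omega)$. A large $\Omega$ gives the stated bounds, with $v^\pm$ the potentials of $X_{m+1}^\pm$.

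Finally, exchanging $+$ and $-$ is a graph automorphism that swaps the electrodes. By uniqueness, the pristine solution is invariant under this exchange combined with $v\mapsto Au-v$. This gives $v^++v^-=Au$.
\end{IEEEproof}

\begin{lemma}\label{l:random}
Almost surely, each network of Lemma~\ref{l:real} occurs as a cluster in all sufficiently long random strips.
\end{lemma}

\begin{IEEEproof}
Draw the main nodes as segments that cross each other and both electrodes, with no triple points. This produces exactly the stray junctions. The rest of the network arises by repeatedly adding a path of at least two junctions in parallel with an existing junction.

To draw such a path, take a small disc around the existing crossing that meets no third wire. In one of its four sectors, join the two wires by a convex polygonal arc, and extend each side slightly. This creates only the required crossings, all transversal and simple.

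The final pattern of crossings is stable under small perturbations. Enclose it in a bounded box. The gamma density is positive on $(0,\infty)$, and the expected number of wires meeting the box is finite. So with positive probability the box is met by one wire close to each drawn segment and by no others. The Poisson process is ergodic under shifts along the band, so this happens almost surely in some translate at positive height.
\end{IEEEproof}

It now suffices to design circuits. A \emph{signal} is a quantity $q$ that lies in $[0,1]$ for all states, and for which $uq$ is a linear combination of $u$ and the $g_jV_j$. Constants in $[0,1]$, complements $1-q$ and convex combinations of signals are signals.

A \emph{gate} with gain $c>0$ and input signal $q$ is a group held at voltage $cuq$. Its output, $q$ times the group mean of $g$, is again a signal. Gate voltages are nonnegative, so gates follow \eqref{e:nonpolar}. A voltage a fixed amount above $\Vs$ \emph{sets} a gate ($\lambda=1$) in time $O(1/S)$. A voltage a fixed amount below $\Vr$ \emph{clears} it ($\lambda=0$) in time $O(1/S)$.

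In the next three lemmas, time is measured by the flux $\phi=\int_0^tu$, and $\phi\pm\eta$ denotes the interval $[\phi-\eta,\phi+\eta]$. Each lemma holds for all sufficiently large $S$, with a circuit that may depend on $S$. Each holds for all group sizes and all initial states in $[0,1]$, and each output is a signal.

\begin{lemma}[restorer]\label{l:restore}
Let $0<p\le1$, $p'=pa/(8\rho b)$ and $\eta>0$. There is a circuit whose output on $\phi\pm\eta$ is $1$ if its input is $\ge p$ on $\phi\pm2\eta$, and is $0$ if its input is $\le p'$ there.
\end{lemma}

\begin{IEEEproof}
Feed $p'+(1-p')q$ to a gate of gain $c=2\Vs/(ap)$. If $q\le p'$, the voltage is at most $\Vr/2$ and the output becomes $0$. If $q\ge p$, the voltage is at least $2\Vs$ and the output becomes $1-(1-p')(1-q)$.

Cascade $k$ such stages, with $(1-p')^k\le p'$. The result is $0$ in the first case and at least $1-p'$ in the second. Pass its complement through one more gate of gain $c$, and complement again. The total settling time is $O(1/S)$.
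\end{IEEEproof}

Applied to the mean of $n$ signals with $p=1/n$, the restorer computes their OR. Complements then give AND. One input equal to $1$ decides an OR, and one equal to $0$ decides an AND, even when the other inputs take intermediate values. This way of tolerating unresolved bits is familiar from metastability-containing logic \cite{FFL}.

The next lemma obtains long, accurate delays from fast junctions. It rests on the fact that each junction in a chain absorbs a nearly fixed flux while it switches.

\begin{lemma}[timer and delay]\label{l:delay}
(a) Let $d>\eta>0$. There is a chain of gates, with common gain $c\ge4\Vs/a$, that has two properties. If all its states vanish at $\phi_0$, its output is $0$ on $[\phi_0,\phi_0+d-\eta]$. If its input is $1$ on $[\phi_1,\phi_2]$, its output is $1$ on $[\phi_1+d+\eta,\phi_2]$.

(b) Let $D\ge0$ and $\eta>0$. There is a circuit whose output equals $\sigma\in\{0,1\}$ on $(\phi+D)\pm\eta$ whenever its input equals $\sigma$ on $\phi\pm2\eta$.
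\end{lemma}

\begin{IEEEproof}
(a) Put $\kappa=\Vs/(ac)$ and $\nu=\kappa+\kappa\ln(1/\kappa)$. Choose $c$ so large that $\kappa\le\nu\le1/4$ and $d/(1-2\nu)\le d+\eta/2$. Let $\Gamma=\int_0^1(1-g)>0$ and $n=\lceil Scd/\Gamma\rceil$. Chain $n+1$ gates, with input $q_0$ and outputs $q_i=g_iq_{i-1}$.

From the zero state, the junctions of gate $i$ share one state $\lambda_i$. Define
\begin{equation*}
R=\sum_{i=1}^n\int_{\lambda_i}^1(1-g)\ \le\ \sum_{i=1}^n(1-g_i).
\end{equation*}
Initially $R=n\Gamma$, and always $q_n\le\prod_{i\le n} g_i\le e^{-R}$. Since $d\lambda_i/d\phi\le Scq_{i-1}$,
\begin{equation*}
-\frac{dR}{d\phi}\le Sc\sum_{i=1}^n(q_{i-1}-q_i)\le Sc .
\end{equation*}
So $R\ge Sc\eta$ up to $\phi_0+d-\eta$. For large $S$ the last gate then has voltage at most $cbe^{-Sc\eta}<\Vs$, and its output stays $0$.

For the second property, compare with the chain that starts from zero at $\phi_1$, has $q_0=1$, and obeys $d\lambda_i/d\phi=Sc(q_{i-1}-\kappa)_+$ until $\lambda_i=1$. Its signals are nondecreasing, and they bound the true signals from below by induction on $i$. Indeed, its $\lambda_i$ is zero until its $q_{i-1}$ exceeds $\kappa$. After that the true junctions grow at least as fast until they saturate, because $\Vs/(cu)\le\kappa$. For the comparison chain,
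\begin{align*}
-\frac{1}{Sc}\frac{dR}{d\phi}&=\sum_{i=1}^n(q_{i-1}-q_i)\Big(1-\frac{\kappa}{q_{i-1}}\Big)_+\\
&\ge\int_{q_n}^1\Big(1-\frac\kappa q\Big)_+dq\ \ge\ 1-q_n-\nu ,
\end{align*}
where terms with $q_{i-1}=0$ are zero.

While $R\ge\ln(1/\kappa)$ we have $q_n\le\nu$, so this phase lasts at most $n\Gamma/(Sc(1-2\nu))$. While $q_n\le1/2$ the right side is at least $1/4$, so $q_n$ reaches $1/2$ within a further $4\ln(1/\kappa)/(Sc)$. All $n+1$ gates then have input at least $1/2$, and they are set within $4/(Sc)$. The total is at most $d+\eta/2+O(1/S)$.

(b) Assume $D>0$. Choose an integer $k$ with $d=D/k\le\eta$, and use (a) with tolerance $\eta'=\min(\eta,D)/(2k)$. An input that is $0$ on an interval of length at least $\eta'$ gives output $0$ there and clears the timer. The output then stays $0$ for a further $d-\eta'$.

Let one stage consist of a timer, a complement, a timer and a complement. If its input is constantly $0$ or constantly $1$ on $[\phi_1,\phi_2]$, of length at least $2\eta$, then its output has the same value on $[\phi_1+d+\eta',\phi_2+d-\eta']$. Cascade $k$ stages.
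\end{IEEEproof}

A single gate is a poor comparator, because its two thresholds differ by the factor $\rho$. The swings of the input can be used to remove this hysteresis. The bank of relays in the proof is of Preisach type \cite{Mayergoyz}. In flux time, an input is Lipschitz with constant $\hat L=L/a$, and a $T$-swinging input is $\hat T$-swinging with $\hat T=bT$.

\begin{lemma}[comparator]\label{l:compare}
Let $\ell,\delta>0$. There is an $\eta>0$, independent of $S$, and a circuit with the following property. Suppose that it runs on $[\phi-6\hat T,\phi]$ and that $u$ is $\hat T$-swinging there. Then its output on $\phi\pm\eta/4$ is $1$ if $u(\phi)\ge\ell+\delta$, and is $0$ if $u(\phi)\le\ell-\delta$.
\end{lemma}

\begin{IEEEproof}
Choose $0<\Delta\le\hat T/4$ with $5\hat L\Delta\le\min\{\delta,(\rho-1)a'\}$. Let $n=\lfloor3\hat T/\Delta\rfloor+1$, and take an integer $N\ge16n\rho b/a$. Take equally spaced levels $\rho a'=\ell_0<\dots<\ell_{N+1}=b'$. Choose $\eta\le\Delta/2$ with $10\rho\hat L\eta\le\ell_1-\ell_0$.

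For $1\le i\le N$, \emph{relay} $i$ is a gate with input $1$ and gain $\Vs/\ell_i$. Its state $\lambda_i$ grows only when $u>\ell_i$ and decays only when $u<\ell_i/\rho$. For large $S$ and $r\ge\phi-5\hat T$, the Lipschitz bound gives
\begin{align}
u(r)\ge\ell_{i+1}\ &\Rightarrow\ \lambda_i=1\text{ on }r\pm4\eta,\label{e:up}\\
u(r)\le\ell_{i-1}/\rho\ &\Rightarrow\ \lambda_i=0\text{ on }r\pm4\eta.\label{e:down}
\end{align}
In particular, all relays are cleared at some $r_0\le\phi-4\hat T$.

\emph{On any interval $J$ of length $4\eta$ after $r_0$, all relays but at most one are constantly $0$ or constantly $1$.} Let $j$ be the largest index, if any, with $\lambda_j(s)>0$ for some $s\in J$. Let $r$ be the last zero of $\lambda_j$ before $s$. Then $u(r)\ge\ell_j$, so by \eqref{e:up} every relay $i<j$ is set on $r\pm4\eta$. If $u\le\ell_i/\rho$ somewhere in $(r,s+4\eta]$, then \eqref{e:down} gives a zero of $\lambda_j$ in $(r,s]$, which is impossible. So $\lambda_i=1$ on $[r-4\eta,s+4\eta]\supset J$, as claimed.

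For $0\le k<n$, let $w_{ik}$ be the output of relay $i$ delayed by $k\Delta$, using Lemma~\ref{l:delay}(b). Feed $w_{ik}$ to a \emph{probe} gate of gain $\Vs/\ell$. The probe's input minus its output is a signal $e_{ik}=(1-g_{ik})w_{ik}$. Let $e$ be the mean of these $Nn$ signals.

Suppose $u(\phi)\ge\ell+\delta$. For each $k$, all but at most one of the $w_{ik}$ are constantly $0$ or $1$ on $\phi\pm\eta$. A probe with input $1$ is set. So for these indices $e_{ik}=0$ on $\phi\pm\eta/2$, and $e\le1/N$ there.

Suppose $u(\phi)\le\ell-\delta$. Take $r_1\in[\phi-3\hat T,\phi-2\hat T]$ with $u(r_1)\le a'$. Let $s_i\le\phi-\hat T$ be the first later time at which $u=\ell_i$. At most $2\hat T/\Delta\le N/2$ indices have $s_{i+1}-s_i>\Delta$. Fix any other $i\in\{1,\dots,N\}$.

By \eqref{e:up}, \eqref{e:down} and the choice of $\Delta$, relay $i$ is $0$ on $[s_i-2\Delta,s_i]$ and $1$ on $[s_{i+1},s_{i+1}+3\Delta]$. Choose $k$ with $\phi-k\Delta\in[s_{i+1}+\Delta,s_{i+1}+2\Delta]$; then $0\le k<n$. We have $w_{ik}=1$ on $\phi\pm\eta$. We also have $w_{ik}=0$ on $\phi'\pm\eta$, where
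\begin{equation*}
\phi'=s_i-\Delta+k\Delta\in[\phi-4\Delta,\phi-2\Delta].
\end{equation*}
The probe is thus cleared at $\phi'$. It stays cleared, because $u\le\ell$ on $[\phi',\phi+\eta]$. Hence $e_{ik}=1$ on $\phi\pm\eta$. At least $N/2$ values of $i$ contribute, so $e\ge1/(2n)$ there.

Lemma~\ref{l:restore} with $p=1/(2n)$ has $p'\ge1/N$, so it separates the two cases. The complement of its output is the required signal.
\end{IEEEproof}

\subsection{Mackey--Glass time series prediction}

These components are enough for universality. From here on, $y=v^+-v^-$ denotes the voltage between the two nodes of Lemma~\ref{l:real}. By Lemma~\ref{l:random}, each network below is almost surely present in all sufficiently long random strips.

\begin{theorem}\label{t:uniform}
Let $F$ be a filter with memory $H$, let $T,\eps>0$, and put $T_0=b(H+6T)/a$. For every sufficiently large $S$ there are a gain $A$ and a network such that, for every input,
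\begin{equation}
|y(t)-F(t)|\le\eps
\end{equation}
whenever $t\ge T_0$ and $u$ is $T$-swinging on $[t-T_0,t]$. Moreover, $|y|\le(b/a)\max|F|+\eps$ at all times.
\end{theorem}

\begin{IEEEproof}
Let $Q$ be the compact set of input windows of length $bH$ in flux time. Since $dt=d\phi/u$, such a window determines the last $H$ units of real time continuously. So $\tilde F=F/u(t)$ is a continuous function on $Q$, bounded by $B=\max|F|/a$.

Given $\eps'>0$, choose $\delta<a/2$ so that windows within distance $4\delta$ have values of $\tilde F$ within $\eps'$. Fix a finite $\delta$-net of \emph{templates} in $Q$. Fix also a grid of lags $D\in[0,bH]$, including both ends, with spacing at most $\delta/\hat L$.

For a template $\psi$ and a lag $D$, take the comparator at level $\psi(-D)-2\delta$ and the complement of the comparator at level $\psi(-D)+2\delta$. Delay both by $D$. The \emph{detector} of $\psi$ is the AND of these signals over all lags. Near the present time, it equals $1$ if the current window is within $\delta$ of $\psi$. It equals $0$ if they differ by at least $3\delta$ at some lag, and hence whenever their distance exceeds $4\delta$.

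For $1\le j\le J$, put $c_j=-B+2Bj/J$. Let $o_j$ be the OR of the detectors with $\tilde F(\psi)\ge c_j$, an empty OR being $0$. Then $o_j=1$ if $c_j\le\tilde F-\eps'$, and $o_j=0$ if $c_j>\tilde F+\eps'$. The circuit output
\begin{equation*}
V_{m+1}=u\Big(-B+\frac{2B}{J}\sum_{j=1}^Jo_j\Big)
\end{equation*}
is always bounded by $bB$. At time $t$ it lies within $b(\eps'+2B/J)$ of $F$, which we make at most $\eps/2$. Only the last $b(H+6T)$ units of flux have been used. So this holds from any state at time $t-T_0$, and for any group sizes.

Now realize the circuit by Lemma~\ref{l:real}, with $\eta<\Vr$. Gate junctions have voltage at least $-\eta$, so they keep $\lambda\ge0$ and obey \eqref{e:nonpolar} under either rule. Start the ideal circuit at time $t-T_0$ from the actual states of the groups. The $V_i$ are Lipschitz in the states, in the maximum norm, with a constant independent of the group sizes. Confinement to $[0,1]$ does not increase distances between states. Gronwall's inequality thus bounds the difference between ideal and actual states, and outputs, by $C\eta$ on $[t-T_0,t]$. The constant $C$ does not depend on $t$, $u$ or $\eta$, so a small $\eta$ completes the proof.
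\end{IEEEproof}

For mean-square accuracy, the swings need not recur within a fixed time.

\begin{theorem}\label{t:ergodic}
Let $u$ be a stationary ergodic input with essential infimum $a$ and essential supremum $b$, where $b/a>\rho$. Let $z(t)$ be a square-integrable, time-invariant function of the past of $u$. For every $\eps>0$ there are $S$, $A$ and a network such that, almost surely,
\begin{equation}
\limsup_{t\to\infty}\frac1t\int_0^t(y-z)^2\le\eps .
\end{equation}
\end{theorem}

\begin{IEEEproof}
By martingale convergence and the density of continuous functions, $z$ can be approximated in $L^2$ by a filter $F$, with some memory $H$. By the ergodic theorem it suffices to treat $z=F$.

Choose $a<a'<b'<b$ with $b'>\rho a'$. By ergodicity, the probability $\pi(T)$ of no swing on $[0,T]$ tends to zero. For $T\ge H$ we have $T_0\le7bT/a$, so $[t-T_0,t]$ is covered by at most $14b/a+1$ consecutive intervals of length $T/2$. Every subinterval of length $T$ contains one of them. The hypothesis of Theorem~\ref{t:uniform} thus fails for a long-run fraction of time at most $(14b/a+1)\pi(T/2)$. At those times the error has a bound independent of $T$. Choose $T$ large, and then apply Theorem~\ref{t:uniform} with a small tolerance.
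\end{IEEEproof}

For nonpolar junctions, Theorems~\ref{t:freeze} and~\ref{t:ergodic} give a complete dichotomy. The infimum of the long-run error over networks, hyperparameters and readouts is zero when $b/a>\rho$. When $b/a\le\rho$, it equals the error of a memoryless linear fit.

\begin{corollary}\label{c:MG}
Fix any delay $\tau$, any horizon $\delta t$, and any bounded, positive, nonconstant, stationary ergodic solution $x$ of \eqref{e:MG}. With input $u=x-x_0$ for a suitable constant $x_0$, an NWN read at two nodes forecasts $x(t+\delta t)$ with long-run accuracy arbitrarily close to $1$.
\end{corollary}

\begin{IEEEproof}
Take $x_0$ slightly below the essential infimum of $x$, so that $b/a>\rho$, and apply Theorem~\ref{t:ergodic}.
\end{IEEEproof}

Thus neither the loss of accuracy with $\tau$ seen in \cite{Zhu} nor the need for virtual nodes is an intrinsic limit on direct forecasting in this model.

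\subsection{Transfer learning}

A fading memory filter forgets its priming, so a lasting effect needs a state that does not fade. Maass \emph{et al.} \cite{MJS} obtained such states in neural circuits by adding feedback. An NWN can do without it, because the network can hold selected junctions inside their dead zone while the input swings.

\begin{theorem}\label{t:transfer}
Let $\mathcal K_0,\dots,\mathcal K_M$ be pairwise disjoint signal classes, let $F_0,\dots,F_M$ be any filters, and let $\eps>0$. There are $T_1$, $S$, $A$ and a single network such that, for all $t\ge T_1$:
\begin{enumerate}
\item $|y(t)-F_0(t)|\le\eps$ in every unprimed run;
\item $|y(t)-F_i(t)|\le\eps$ in every run primed by $\mathcal K_i$ for a time $t_1\ge T_1$.
\end{enumerate}
\end{theorem}

\begin{IEEEproof}
\emph{Recognizing the source.} For large $H$, no two classes share a window of length $H$. Otherwise, shift invariance and compactness would give a common signal. Take such an $H$ that also exceeds the memories of the $F_i$.

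Fix $i\ge1$ and consider two closed sets of windows of length $2H+T$. The first contains the windows of $\mathcal K_i$. The second contains those whose first $H$ units come from some $\mathcal K_j$ with $j\ne i$, or whose last $H$ units come from $\mathcal K_0$. The sets are disjoint, so there is a filter $\chi_i$ with values in $[0,1]$ that is $1$ on the first and $0$ on the second.

For $t\ge2H+T$, we then have $\chi_i=0$ in unprimed runs and in runs primed by any other source, including during the changeover. In a run primed by $\mathcal K_i$, we have $\chi_i=1$ on $[2H+T,t_1]$.

\emph{The circuit.} Put $\Vm=(\Vr+\Vs)/2$ and $h=\min\{\Vr,\Vs-\Vr\}/8$. Choose $\mu>0$ with $\mu|F_i-F_0|\le h$ for all $i$. Define filters
\begin{align*}
\Phi_i&=\Vm-\Big(\Vm-\frac{\Vr}{2}\Big)\chi_i+\Vs\sum_{j\ge1,\,j\ne i}\chi_j,\\
\Phi_i^\pm&=\Phi_i\pm\mu(F_i-F_0).
\end{align*}
Take the circuits from the proof of Theorem~\ref{t:uniform} for $F_0$ and the $\Phi_i^\pm$, with outputs $y_0$ and $y_i^\pm$. For these, $T_0=b(2H+7T)/a$. Add a timer from Lemma~\ref{l:delay}(a) with input $1$, duration $d=b(T_0+1)+1$, tolerance $1$ and output $q$. Add two \emph{latch} groups for each source, at voltages
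\begin{equation*}
V_i^\pm=y_i^\pm+(2\Vs/a)\,u\,(1-q).
\end{equation*}
The output is
\begin{equation}
y_0+\frac1{2\mu}\sum_{i=1}^M\big[(1-g_i^+)V_i^+-(1-g_i^-)V_i^-\big].
\label{e:mux}
\end{equation}
This is a circuit of the form \eqref{e:circuit}. Realize it by Lemma~\ref{l:real}, with $\eta\le h$.

Given $\eps'\le h$, the proof of Theorem~\ref{t:uniform} lets us make $y_0$ and $y_i^\pm$ accurate to $\eps'$ for all $t\ge T_0$. Gronwall's inequality on a finite interval also gives, for small $\eta$, that $q\le1/2$ up to time $T_0+1$ and $q\ge3/4$ at time $T_2=(d+1)/a$. At $T_2$ every timer junction has voltage at least $3\Vs-\eta$. This persists, since the timer states can then only grow. For large $S$, therefore, $q=1$ from $T_2+1$ onwards. Put $T_1=T_2+2$.

\emph{The latches.} For $t\ge T_0$, the actual voltage of each junction in latch pair $i$ is within $3h$ of $\Phi_i+(2\Vs/a)u(1-q)$. For large $S$ this has the following consequences, under either rule.
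\begin{itemize}
\item If $\chi_i=0$, the voltage exceeds $\Vr$, so a set latch stays set. If also $q\le1/2$ or some $\chi_j=1$, it exceeds $\Vs+\Vr$ and sets the latch within unit time, from any state.
\item If $q=1$ and $\chi_j=0$ for all $j\ne i$, the voltage lies in $(0,\Vs)$, so a cleared latch stays cleared. If also $\chi_i=1$, it is at most $7\Vr/8$ and clears the latch within unit time, from any state.
\end{itemize}

In an unprimed run, all latches are set during $[T_0,T_0+1]$ and stay set, so \eqref{e:mux} equals $y_0$. In a run primed by $\mathcal K_i$, pair $i$ is cleared and the others are set during $[T_1-1,T_1]$, and none changes again. Then \eqref{e:mux} equals $y_0+(y_i^+-y_i^-)/(2\mu)$. In both cases the error in $y$ is at most $\eps'+\eps'/\mu+\eta$, which we make at most $\eps$.
\end{IEEEproof}

We apply this to the task of \cite{Zhu}. An \emph{MG set} is a compact, shift-invariant set of positive solutions of \eqref{e:MG} on the real line, for one delay, that does not contain the equilibrium $x\equiv1$.

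\begin{corollary}\label{c:transfer}
Take finitely many source and target MG sets with distinct delays, no two of which share a periodic orbit. Use the input $u=x^k$, with $k$ a sufficiently large constant. For every $\eps>0$ there are $T_1$, $S$, $A$ and one network with these properties on every target, whose delay we call $\tau_2$.
\begin{enumerate}
\item After priming by any source for a time at least $T_1$, and a bounded changeover, $|y(t)-x(t+\tau_2)|\le\eps$ for all later $t$.
\item Without priming, no readout of the same two nodes has RMS error more than $\eps$ below that of the best quadratic function of $u(t)$. This holds on every interval of length at least $T$ after $T_1$, even if the readout is retrained there.
\end{enumerate}
\end{corollary}

\begin{IEEEproof}
For each MG set there are $\delta,T'>0$ such that $x$ reaches both $1-\delta$ and $1+\delta$ on every interval of length $T'$. If not, compactness gives a member with $x\ge1$ everywhere or $x\le1$ everywhere. In the first case $P(x)\le1$, so \eqref{e:MGint} forces $x\equiv1$. In the second, let $x_*=\inf x>0$. If $x_*<1$, then \eqref{e:MGint} gives $x_*\ge\min_{[x_*,1]}P>x_*$. So again $x\equiv1$, which is excluded.

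Take $\delta$ and $T'$ common to all the sets, and choose $k$ with $(1+\delta)^k>\rho(1-\delta)^k$. Then the sets give signal classes. With $T=3T'$ and a suitable $L$, a source may be joined to a target by a linear ramp of duration $T'$.

The classes are disjoint. If $x$ solved \eqref{e:MG} for two delays, then $P\circ x$ would be periodic, and by \eqref{e:MGint} so would $x$. Let $\mathcal K_0$ be the union of the targets. A long enough window identifies $\tau_2$, so $x(t+\tau_2)$ is a continuous function of the window on $\mathcal K_0$. By Tietze's theorem it extends to a filter. Apply Theorem~\ref{t:transfer} with tolerance $\eps'\le\eps$, with this filter as $F_1=\dots=F_M$, and with $F_0=u(t)^2$. This gives the first claim.

By \eqref{e:out}, a readout of the two nodes has the form $w\cdot(1,u,y)$. In an unprimed run, $|y-u^2|\le\eps'$. The input crosses $[a',b']$ at speed at most $L$ in every interval of length $T$. So the RMS of $w\cdot(1,u,u^2)$ is at least $c|w|$, with $c>0$ independent of the interval and of $\eps'$. For $\eps'\le c/2$, the least-squares weights therefore satisfy $|w|\le2\sup x/c$. Replacing $y$ by $u^2$ changes the RMS error by at most $\eps'|w|$, which is at most $\eps$ for small $\eps'$.
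\end{IEEEproof}

One may take $k=1$ when the raw signals already swing by a factor greater than $\rho$. Since the $F_i$ are arbitrary, each source can instead be made to help on any chosen subset of the targets. The advantage of sources with longer delay, observed in \cite{Zhu}, is therefore not a general law of the model.

\section{Conclusions}

We have proved that two-electrode networks of identical threshold junctions can approximate any fading memory filter, provided that the input swings by more than the factor $\Vs/\Vr$. Random self-assembly produces the required networks almost surely. It follows that the MG signal can be forecast with arbitrary accuracy at any delay and horizon. Priming can select the filter permanently, and so can take a two-node readout from memoryless to nearly perfect forecasting. For nonpolar junctions the factor $\Vs/\Vr$ is sharp. This gives a design rule at every network size: a bias that compresses the dynamic range of the input to this factor or less removes all long-run benefit of the reservoir.

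The positive results concern what the model can represent. They assume noiseless junctions and resistance-free wires. They use very large networks, high gain and slow playback, and the required clusters are extremely rare. They do not improve on reported accuracies at a few hundred wires. In Theorem~\ref{t:transfer}, priming selects among computations that the wiring already supports, and the unprimed comparison concerns the two readout nodes. It remains open how small such networks can be, and whether persistent reverse bias under \eqref{e:signed} can overcome the bound of Theorem~\ref{t:freeze}.

\end{document}
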